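\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Slice odd pretzel knots]{A Short Proof that Slice Implies Mutant Ribbon\\ for Odd Pretzel Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pretzel knot is \emph{mutant ribbon} when some reordering of its twist parameters gives a simple ribbon knot. Bryant proved that slice, odd, 5-stranded pretzel knots without parameters $\pm1$ are mutant ribbon, and that every slice, odd, 5-stranded pretzel knot has a canceling pair of parameters. We give short proofs of both statements. The proof of the first works for any number of strands. We use the obstruction of Greene and Jabuka, but in place of determinant estimates and lattice point counts we use a single linear function, whose coefficients are nonnegative by Bessel's inequality.
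\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, a knot in $S^3$ is \emph{slice} if it is the boundary of a smooth, properly embedded disk in $B^4$. Ribbon knots are slice, and the Slice-Ribbon Conjecture asserts the converse. This paper concerns a version of the conjecture for pretzel knots.

The pretzel knot $P(p_1,\dots,p_k)$ is \emph{odd} if its number of strands $k\ge3$ and its twist parameters $p_i$ are all odd. A parameter equal to $\pm1$ is a \emph{single-twist}, and two parameters with sum zero form a \emph{canceling pair}. The knot is \emph{$t$-pair} if the largest number of disjoint canceling pairs is $t$. Negating all the parameters gives the mirror image, and reordering them gives the \emph{mutants} of the knot, among which we count the knot itself.

An adjacent canceling pair can be deleted by a ribbon move \cite[Proposition 2.1]{Lec}. An odd pretzel knot is \emph{simple ribbon} if such deletions reduce it to one strand, and \emph{mutant ribbon} if it has a simple ribbon mutant. So it is mutant ribbon exactly when it is $\frac{k-1}{2}$-pair. This terminology is taken from \cite{Bry}.

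\section{Results}\label{results}

Greene and Jabuka \cite{GJ} proved that a slice, odd, 3-stranded pretzel knot without single-twists is simple ribbon. They combined the signature, Donaldson's theorem as applied by Lisca \cite{Lis}, and the $d$-invariant. Lecuona \cite{Lec} treated pretzel knots with an even parameter. Odd knots with five strands were studied by Long \cite{Long} and then by Bryant \cite{Bry}, whose theorems we reprove. Lecuona and Wand \cite[Section 2]{LW} record the case of odd knots with more than five strands as open, and we know of no later treatment.

We begin with a known formula \cite[Theorem 1]{Bry}. Put $s=\sum_i\sgn(p_i)$ and $\hat e=\sum_i 1/p_i$.

\begin{theorem}\label{thm1}
The signature of an odd pretzel knot is $s-\sgn(\hat e)$.
\end{theorem}

Since the signature is a homomorphism on the topological concordance group, we obtain:

\begin{corollary}
An odd pretzel knot of finite topological concordance order has $s=\sgn(\hat e)$.
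\end{corollary}

The next two theorems are the main results. The first is \cite[Theorem 2]{Bry}, and it allows single-twists.

\begin{theorem}\label{thm2}
Every slice, odd, 5-stranded pretzel knot has a canceling pair.
\end{theorem}

\begin{theorem}\label{thm3}
For every odd $k\geq3$, a slice, odd, $k$-stranded pretzel knot without single-twists is $\frac{k-1}{2}$-pair, and hence mutant ribbon.
\end{theorem}

The case $k=5$ of Theorem \ref{thm3} gives Theorem 3 and Corollary 2 of \cite{Bry}. Theorem \ref{thm2}, in contrast, does not extend to seven strands, because $P(1,1,1,1,-3,-3,-3)$ is ribbon \cite[Theorem 1.1]{LW}. A few more lines settle the remaining 5-stranded knots with single-twists.

\begin{corollary}\label{cor2}
A slice, odd, 5-stranded pretzel knot is either 2-pair or, up to mirroring, a mutant of $P(1,a,-a-4,b,-b)$ for some odd $a,b\ge1$. In both cases it is a mutant of a ribbon knot.
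\end{corollary}

The topological input, Lemmas \ref{embed} and \ref{coset}, follows \cite{GJ}, and we include the proofs. From this input, Bryant compares the area of a parallelogram with the number of lattice points in a hexagon. That comparison takes four polynomial estimates and a theorem of Long for the 0-pair knots, and three refined counts for the 1-pair knots. Lemmas \ref{height} and \ref{key}, which are the new part of this paper, make all of these steps unnecessary.

\section{Weighted Graphs and Plumbings}\label{plumb}

Let $K=P(p_1,\dots,p_k)$ be odd, with negative parameters $-a_1,\dots,-a_n$ and positive parameters $b_1,\dots,b_{k-n}$. The integer $\hat e\,p_1\cdots p_k$ is a sum of $k$ odd numbers, so it is odd. In particular $\hat e\ne0$.

The double branched cover $Y$ of $K$, suitably oriented, is surgery on a 0-framed unknot and $k$ of its meridians, with framings $p_1,\dots,p_k$ (see, for example, \cite[Section 3.1]{LW}). A Rolfsen twist on the meridian with framing $-a_i$ adds $1$ to the central framing and changes $-a_i$ to $a_i/(a_i-1)=[2,\dots,2]$. When $a_i=1$ it deletes the meridian. Hence $Y$ bounds the plumbing $P_+$ on the star-shaped graph with
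\begin{itemize}
\item a central vertex $c$ of weight $n$;
\item for each $i$, an arm $u_{i,1},\dots,u_{i,a_i-1}$ of vertices of weight $2$, numbered outward, which is empty if $a_i=1$;
\item for each $j$, an arm consisting of one vertex $w_j$ of weight $b_j$.
\end{itemize}
The vertices form a basis of the lattice $\Lambda=H_2(P_+)$. The square of a vertex is its weight, adjacent vertices have product $1$, and all other products are $0$.

The arms span a positive definite sublattice of determinant $|p_1\cdots p_k|$, and the component of $c$ orthogonal to it has square
\[
n-\sum_i\frac{a_i-1}{a_i}-\sum_j\frac1{b_j}=-\hat e .
\]
So $\Lambda$ has odd determinant, and it is positive definite if $\hat e<0$.

\section{The Signature and Proof of Theorem \ref{thm1}}\label{sig}

\begin{proof}[Proof of Theorem \ref{thm1}]
The standard Seifert surface of $K$ consists of two disks joined by $k$ twisted bands. Its first homology is $\{x\in\Z^k:\sum x_i=0\}$. Its symmetrized Seifert form is the restriction of $\sum p_ix_iy_i$, up to an overall sign that is a matter of convention. On $\Q^k$ this form has signature $s$. The orthogonal complement of the hyperplane $\sum x_i=0$ is spanned by $(1/p_1,\dots,1/p_k)$, whose square is $\hat e\neq0$. So the restriction has signature $s-\sgn(\hat e)$.
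\end{proof}

\emph{From now on $K$ is slice.} Its signature then vanishes, so after mirroring we may assume that $s=\sgn(\hat e)=-1$. Thus the parameters of $K$ are
\[
-a_1,\dots,-a_n,\ b_1,\dots,b_{n-1}
\]
in some order, and $\Lambda$ is positive definite of rank $N=a_1+\dots+a_n$.

\section{Donaldson's Theorem and the Embedding Conditions}\label{donald}

\begin{theorem*}[Donaldson \cite{Don}]
If the intersection form of a closed, smooth, oriented 4-manifold is positive definite, then it is isomorphic to the standard dot product on some $\Z^N$.
\end{theorem*}

The double cover $W$ of $B^4$ branched along a slice disk is a rational homology ball with boundary $Y$ \cite[Lemma 2]{CG}. Applying Donaldson's theorem to $X=P_+\cup_Y-W$ gives
\[
\Lambda\subset H_2(X)/\mathrm{Tor}=\Z^N .
\]
The index is $\sqrt{\det\Lambda}$, which is odd. Therefore \emph{the vertices reduce to a basis of $(\Z/2)^N$}.

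We record this embedding in the smaller lattice $\Z^n$. Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$, and put
\[
\langle x,y\rangle=\sum_{i=1}^n a_ix_iy_i .
\]
The equations \eqref{E} below appear in \cite{GJ} for three strands and in \cite{Long,Bry} for five. The characteristic vector in the proof is used as in \cite[Section 3.3]{LW}.

\begin{lemma}[Embedding Conditions]\label{embed}
After changes of sign, the coordinates of $\Z^N$ split into blocks $B_1,\dots,B_n$ of sizes $a_1,\dots,a_n$ with the following properties. Every block sum of $u_{i,r}$ is $0$, every block sum of $c$ is $1$, and $w_j$ has a constant value $v_{ji}$ on $B_i$. The vectors $v_j=(v_{j1},\dots,v_{jn})\in\Z^n$ satisfy
\begin{equation}\label{E}
\sum_i v_{ji}=1,\qquad \langle v_j,v_j\rangle=b_j,\qquad \langle v_j,v_{j'}\rangle=0\quad(j\ne j').
\end{equation}
\end{lemma}

\begin{proof}
Each $u_{i,r}$ has exactly two nonzero entries, both $\pm1$. Regard it as an edge joining these two coordinates. By independence modulo $2$, the resulting graph on the $N$ coordinates has no cycles or double edges. So two edges meet exactly when their product is nonzero, that is, when they are consecutive in an arm. For $a_i>1$, the $i$th arm therefore forms a component $B_i$, which is a tree on $a_i$ coordinates. Since $N=\sum a_i$, one coordinate is left over for each $i$ with $a_i=1$, and we take it as $B_i$. As the graph is a forest, we can change signs so that each $u_{i,r}$ has one entry $1$ and one entry $-1$. Each $w_j$ is orthogonal to these vectors, so it is constant on each block.

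Let $\omega=c+\sum_i\sum_{r\text{ even}}u_{i,r}$. Because $a_i$ is odd, the products of $\omega$ with $c$, $u_{i,r}$ and $w_j$ are $n$, $2$ and $1$. Thus $\omega\cdot \xi\equiv \xi\cdot \xi\pmod 2$ for every vertex $\xi$, and hence for every $\xi\in\Z^N$. So all entries of $\omega$ are odd. The blocks have odd size, so the block sums of $\omega$ are odd, and these are also the block sums of $c$. Since $c\cdot c=n$, the vector $c$ has exactly one nonzero entry in each block, and that entry is $\pm1$. Change the signs of whole blocks to make it $1$. The equations \eqref{E} now restate $w_j\cdot c=1$, $w_j\cdot w_j=b_j$ and $w_j\cdot w_{j'}=0$.
\end{proof}

Call $v_j$ \emph{standard} if it equals some $e_i$. In that case $b_j=a_i$, which gives a canceling pair. Different standard $v_j$ give disjoint pairs, by orthogonality. So our task is to show that the $v_j$ are standard. Let $V\subset\Z^n$ be the subgroup generated by $v_1,\dots,v_{n-1}$.

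\section{The \texorpdfstring{$d$}{d}-Invariant and the Height Condition}\label{dinv}

We need two facts about the invariant $d(Y,\mathfrak s)$ of a rational homology sphere $Y$ with a Spin$^c$ structure $\mathfrak s$.

\begin{theorem*}[Ozsv\'ath--Szab\'o]\leavevmode
\begin{enumerate}
\item If $\mathfrak s$ extends over a smooth rational homology ball bounded by $Y$, then $d(Y,\mathfrak s)=0$ \textup{\cite[Proposition 9.9]{OS1}}.
\item Let $Y$ bound a positive definite plumbing on a tree with $N$ vertices, at most one of which has weight less than its valence. Then $d(Y,\mathfrak s)$ is the minimum of $(c_1(\mathfrak t)^2-N)/4$ over the extensions $\mathfrak t$ of $\mathfrak s$ to the plumbing \textup{\cite[Corollary 1.5]{OS2}}.
\end{enumerate}
\end{theorem*}

The second fact applies to $P_+$, since only $c$ can have weight less than its valence. The next lemma is the obstruction of Greene and Jabuka \cite{GJ}, called \emph{cubiquity} in \cite{GO}, written in terms of block sums.

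\begin{lemma}[Coset Condition]\label{coset}
For each $y\in\Z^n$ there are $z\in V$ and $t\in\Z$ such that
\[
0\le y_i-a_iz_i+t\le a_i\qquad\text{for all }i.
\]
\end{lemma}

\begin{proof}
Choose $\xi\in\Z^N$ with block sums $y_1,\dots,y_n$, and let $\mathbf 1=(1,\dots,1)$. The vector $2\xi-\mathbf 1$ is characteristic, so modulo torsion it is the first Chern class of a Spin$^c$ structure $\mathfrak t$ on $X$. By the first fact, $d(Y,\mathfrak t|_Y)=0$. By the second, $\mathfrak t|_Y$ has an extension $\mathfrak t'$ to $P_+$ with $c_1(\mathfrak t')^2=N$. The two extensions to $P_+$ differ by an element of $H^2(P_+,Y)\cong\Lambda$. So in $H^2(P_+;\Q)=\Q^N$ we have $c_1(\mathfrak t')=2(\xi-\lambda)-\mathbf 1$ for some $\lambda\in\Lambda$.

This vector has $N$ odd entries and square $N$, so $\xi-\lambda\in\{0,1\}^N$. The $i$th block sum of $\xi-\lambda$ therefore lies between $0$ and $a_i$. By Lemma \ref{embed}, the block sums of $\lambda$ have the form $a_iz_i-t$ with $z\in V$ and $t\in\Z$.
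\end{proof}

The rest of the argument is elementary. Define the \emph{height} of $x\in\Z^n$ by
\[
h(x)=\sum_i x_i-\sum_j\frac{\langle x,v_j\rangle}{b_j},
\]
and put $h_i=h(e_i)$. The function $h$ is linear, and it vanishes on $V$ by \eqref{E}.

\begin{lemma}\label{height}
Every $h_i$ is nonnegative. If $v_j$ is not standard, then it has nonzero entries in two positions $\ell\ne m$ with $h_\ell,h_m>0$.
\end{lemma}

\begin{proof}
Bessel's inequality for $e_i$ and the orthogonal vectors $v_j$ says that $\sum_j(a_iv_{ji})^2/b_j\le a_i$. Since the $v_{ji}$ are integers, it follows that
\[
h_i=1-\sum_j\frac{a_iv_{ji}}{b_j}\ \ge\ \sum_j\frac{a_i(v_{ji}^2-v_{ji})}{b_j}\ \ge\ 0 .
\]
The entries of $v_j$ sum to $1$, so a nonstandard $v_j$ has a negative entry $v_{j\ell}$. The display then gives $h_\ell>0$. Finally, $\sum_i h_iv_{ji}=0$, so $h_mv_{jm}>0$ for some $m\neq\ell$.
\end{proof}

For $T\subseteq\{1,\dots,n\}$ write $e_T=\sum_{i\in T}e_i$.

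\begin{lemma}[Height Condition]\label{key}
Let $T$ contain every $i$ with $a_i=1$. If $x\in\Z^n$ and $0<h(x)<h(e_T)$, then $x\equiv e_S\pmod V$ for some $S\subseteq T$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{coset} with $y_i=a_ix_i$ for $i\in T$ and $y_i=a_ix_i+1$ for $i\notin T$. The vector $q=x-z$ has the same height as $x$, and
\[
0\le a_iq_i+t\le a_i\quad(i\in T),\qquad\quad -1\le a_iq_i+t\le a_i-1\quad(i\notin T).
\]
If $t>0$, then $q\le0$ in every coordinate. If $t<0$, then $q\ge e_T$ in every coordinate. Since all $h_i\geq0$, both contradict $0<h(q)<h(e_T)$. So $t=0$. This gives $q_i\in\{0,1\}$ for $i\in T$, and $q_i=0$ for $i\notin T$, where $a_i>1$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec2}

Here $n=3$. We show that $v_1$ or $v_2$ is standard. Suppose neither is, and write $x=v_1$ and $y=v_2$.

By \eqref{E}, each of $x$ and $y$ has one or three odd entries. If either had three, then $\langle x,y\rangle$ would be odd. So each has exactly one, and these lie in different positions, again because $\langle x,y\rangle$ is even.

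Both vectors have at least two nonzero entries, so the terms of $\sum a_ix_iy_i=0$ do not all vanish. Renumber the coordinates so that $x_1y_1>0>x_2y_2$, and consider
\[
M=\begin{pmatrix}x_1&x_2\\ y_1&y_2\end{pmatrix}.
\]
The products $x_1y_2$ and $x_2y_1$ are nonzero and have opposite signs. No row or column of $M$ has two odd entries, so one of these products has two even factors. Hence the group $G=\Z^3/(V+\Z e_3)$ has order
\[
|\det M|=|x_1y_2|+|x_2y_1|\ge4+1=5 .
\]

By Lemma \ref{height}, at least two of the $h_i$ are positive. Since $x,y,e_3$ span $\Q^3$ and $h(x)=h(y)=0$, we have $h_3\ne0$. Thus $0<h_3<h_1+h_2+h_3$. By adding multiples of $e_3$, we can represent any element of $G$ by a vector with height in $(0,h_3]$. Lemma \ref{key} with $T=\{1,2,3\}$ then shows that the element is represented by $0$, $e_1$, $e_2$ or $e_1+e_2$. So $|G|\le4$, a contradiction. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec3}

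There are no single-twists, so Lemma \ref{key} applies to every $T$. Taking $T=\{i\}$ shows that no vector has height strictly between $0$ and $h_i$. In particular, all the nonzero $h_i$ have the same value $\eta$.

Suppose that some $v_j$ is not standard, and take $\ell$ and $m$ from Lemma \ref{height}. Since $h(v_j)=0$, the entries of $v_j$ in the positions of height $\eta$ sum to $0$. All its entries together sum to $1$, so there is an $i$ with $h_i=0$ and $v_{ji}\ne0$.

The three vectors $e_\ell$, $e_\ell+e_i$ and $e_\ell+2e_i$ have height $\eta$. By Lemma \ref{key} with $T=\{\ell,m\}$, each is congruent modulo $V$ to $e_\ell$ or $e_m$. Two of them are therefore congruent to each other, and so $2e_i\in V$. By \eqref{E}, it follows that $b_j$ divides $\langle2e_i,v_j\rangle=2a_iv_{ji}$. As $b_j$ is odd, it divides $a_iv_{ji}$. This is impossible, because
\[
0<|a_iv_{ji}|<a_iv_{ji}^2+a_\ell v_{j\ell}^2\le b_j .
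\]
So every $v_j$ is standard, and $K$ has $n-1=\frac{k-1}2$ disjoint canceling pairs. \qed

\section{Proof of Corollary \ref{cor2}}

By Section \ref{sec2} we may assume that $v_2=e_3$, so $b_2=a_3$. After exchanging the first two coordinates if necessary, \eqref{E} gives $v_1=(r+1,-r,0)$ with $r\ge0$. If $r=0$, then $K$ is 2-pair.

Let $r\ge1$. Since $h$ vanishes on $V$, Lemma \ref{height} gives $(h_1,h_2,h_3)=\eta\,(r,r+1,0)$ with $\eta>0$. The vector $e_2-e_1$ has height $\eta$. By Lemma \ref{key} with $T=\{1,2,3\}$, some $e_S$ has height $\eta$, which forces $r=1$. If $a_1>1$, we could also take $T=\{2,3\}$, but its subsets give only the heights $0$ and $2\eta$. Hence $a_1=1$ and $b_1=4a_1+a_2=a_2+4$. So the mirror of $K$ has the stated parameters.

Finally, the 2-bridge knot $P(1,a,-a-4)$ is ribbon for every odd $a\ge1$ by \cite{Lis}; see \cite[Section 2.1]{FHH}. The ribbon move deleting the pair $b,-b$ shows that $P(1,a,-a-4,b,-b)$ is ribbon as well. \qed

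\end{document}
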